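\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sij}{S_{i \to j}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Short proofs of the outer bounds from shortened regenerating codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Duursma bounded the size of an exact repair regenerating code in terms of a sequence of shortened subcodes. We prove this bound by shortening only once, at a virtual node chosen at random. For linear codes we obtain the explicit form of the bound without shortening or induction, by counting the zeros and poles of one determinant. In an appendix we use a recent construction of Tian to show that the explicit form also holds for nonlinear codes.
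\end{abstract}

\section{Introduction}

An $(N,k,d)$ regenerating code, in the sense of Dimakis, Godfrey, Wu, Wainwright and Ramchandran \cite{DGWWR10}, spreads a file of size $B$ over $N$ nodes of capacity $\alpha$. Any $k$ nodes determine the file. A lost node can be replaced by downloading a message of size $\beta$ from each of any $d$ other nodes. The repair is exact if the replacement holds the same data as the lost node. The cut-set bound limits the amount of information $B(n)$ on $n \leq d+1$ nodes to
\begin{equation} \label{cutset}
B(n) \leq B_\ell(n) := (n-\ell)\alpha + \binom{\ell}{2}\beta + \ell(d+1-n)\beta, \qquad 0 \leq \ell \leq n.
\end{equation}

Tian \cite{T14} showed that exact repair codes cannot always reach (\ref{cutset}). Stronger outer bounds can be found in \cite{D14}, \cite{SPKVSK16}. For linear codes with $k=d=N-1$ the optimal trade-off was determined in \cite{PK15}, \cite{EMT15}, \cite{D15}, and it is met by the layered codes of \cite{TSAVK15}. Tian \cite{T26} recently proved that for $k=d$ nonlinear codes do no better.

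The main theorem of Duursma \cite[Theorem 3.3]{D15} strengthens (\ref{cutset}) for arbitrary codes and parameters. It involves $v$ auxiliary variables, called virtual nodes. Fixing the value of a virtual node gives a shortened subcode. The original proof appends the virtual nodes one by one to a mixed sequence of messages and nodes. At each of the $v+1$ stages it expands the entropy of the sequence in two orders, and it then cancels terms between the resulting identities.

In this paper we do the cancellation first, for a single message, where it takes one line. The virtual nodes then merge into one conditioning variable, and one pass through the repair process proves the theorem. The mixed sequences, their extensions and the $v+1$ identities are not needed. The cancellation itself is Duursma's, and the use of a random index to make a mutual information small is familiar from correlation rounding \cite{RT12}. The pass through the repair process is a conditional form of \cite[Theorem 2.3]{D15}. For $\ell=n=d+1$ it is \cite[Lemma 1]{T26}, proved there by essentially the same expansion. That paper is the closest later work. It does not prove the theorem for general virtual nodes or general $\ell$ and $n$.

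For the explicit linear bound \cite[Theorem 4.2]{D15} we change the method altogether. The arguments in \cite{PK15}, \cite{D15}, \cite{T26} each construct auxiliary subspaces or random variables recursively. We read the bound off from the degree of a polynomial.

\subsection{Notation}

All random variables take finitely many values, and juxtaposition denotes a joint variable. Node $i$ stores $W_i$, with $H(W_i) \leq \alpha$. Its message $\Sij$ for the repair of node $j$ is a function of $W_i$, with $H(\Sij) \leq \beta$. The messages to $j$ from any $d$ other nodes determine $W_j$.

We select $n$ nodes, label them $1,\ldots,n$, and write $W_{[a,b]} = (W_a,\ldots,W_b)$ and $B(n) = H(W_{[1,n]})$. Further,
\[
W_{>i} = W_{[i+1,n]}, \qquad
S_{>i \to j} = (S_{a \to j} : i < a \leq n,\ a \neq j), \qquad
S_{\to j} = S_{>0 \to j}.
\]
Thus $S_{\to j}$ lists all messages to $j$ from the selected nodes. If $n \leq d+1$, another $d+1-n$ messages complete the repair, so that
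\begin{equation} \label{outside}
H(W_j | S_{\to j}) \leq (d+1-n)\beta.
\end{equation}
The virtual nodes are variables $W_{n+1},\ldots,W_{n+v}$ jointly distributed with the code. We put $Z_u = W_{n+u}$ for $1 \leq u \leq v$, and we let $Z_0$ be a constant.

A linear code is given by subspaces $\Sij \subset W_i$ of a common finite-dimensional vector space. Joint variables become sums of subspaces, and entropy becomes dimension.

\subsection{Outline and Results}

Section \ref{Smain} contains the proof of Duursma's main theorem.

\medskip

(Theorem \ref{Tmain}) If $H(\Sij | W_{n+u}) \leq H(\Sij | W_{[i+1,n+u-1]})$ for $1 \leq i<j \leq \ell$ and $1 \leq u \leq v$, then
\[
(v+1)B(n) \leq \sum_{1 \leq i<j \leq \ell} H(\Sij)
 + \sum_{u=0}^v \Big( H(W_{>\ell}\, Z_u) + \sum_{j=1}^{\ell} H(W_j | S_{\to j}\, Z_u) \Big).
\]
To recover the form printed in \cite{D15}, split off the term $u=0$ and write $H(W_{>\ell}\, Z_u) = H(W_{>\ell}) + H(W_{n+u} | W_{>\ell})$ in the others.

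\medskip

Section \ref{Slin} does not depend on Section \ref{Smain}. It gives the determinant proof of the explicit bound.

\medskip

(Theorem \ref{Tlin}) A linear code satisfies, for $0 \leq \ell \leq n \leq d+1$ and $v \geq 0$,
\[
\binom{v+2}{2} B(n) \leq (v+1) B_\ell(n) + \binom{v+1}{2} n\alpha - v \binom{\ell}{2}\beta.
\]

Appendix \ref{Anonlin} extends this inequality to all codes. It is not used in either proof.

\section{Proof of the exact repair outer bound} \label{Smain}

Let $U$ be uniform on $\{0,1,\ldots,v\}$ and independent of all other variables, and put
\[
Z = (U, Z_U).
\]
For variables $X$ and $Y$ of the code, $H(X | Y Z)$ is the average of the $v+1$ numbers $H(X | Y Z_u)$.

\begin{lemma} \label{Lavg}
If $H(X | Z_u) \leq H(X | Y Z_{u-1})$ for $1 \leq u \leq v$, then $I(X;Y | Z) \leq H(X)/(v+1)$.
\end{lemma}
\begin{proof}
Since $Z_0$ is constant,
\[
(v+1)\, I(X;Y | Z) = H(X) + \sum_{u=1}^{v} H(X | Z_u) - \sum_{u=0}^{v} H(X | Y Z_u) \leq H(X). \qedhere
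\]
\end{proof}

The lemma will show that, given $Z$, a message says little about the nodes that come after its sender. It can then contribute little to the repair of one of them.

\begin{theorem}[Duursma] \label{Tmain}
Let $0 \leq \ell \leq n$ and $v \geq 0$, and assume that
\begin{equation} \label{hyp}
H(\Sij | W_{n+u}) \leq H(\Sij | W_{[i+1,n+u-1]}) \qquad \text{for $1 \leq i<j \leq \ell$, $1 \leq u \leq v$.}
\end{equation}
Then
\[
(v+1)B(n) \leq \sum_{1 \leq i<j \leq \ell} H(\Sij)
 + \sum_{u=0}^v \Big( H(W_{>\ell}\, Z_u) + \sum_{j=1}^{\ell} H(W_j | S_{\to j}\, Z_u) \Big).
\]
\end{theorem}
\begin{proof}
Let $i<j \leq \ell$. Removing variables from the condition on the right of (\ref{hyp}) gives
\begin{equation} \label{weak}
H(\Sij | Z_u) \leq H(\Sij | W_{>i}\, Z_{u-1}) \qquad \text{for $1 \leq u \leq v$,}
\end{equation}
so the lemma applies with $X = \Sij$ and $Y = W_{>i}$. Both $W_j$ and $S_{>i \to j}$ are functions of $W_{>i}$. Hence
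\[
I(\Sij ; W_j | S_{>i \to j}\, Z) \leq I(\Sij ; W_{>i} | Z) \leq \frac{H(\Sij)}{v+1}.
\]
The left side is the amount by which $H(W_j | S_{>i \to j}\, Z)$ drops when the message $\Sij$ is received. Receiving the messages in the order $i = j-1, \ldots, 1$ gives
\[
H(W_j | W_{>j}\, Z) \leq H(W_j | S_{>j \to j}\, Z) \leq H(W_j | S_{\to j}\, Z) + \sum_{i<j} \frac{H(\Sij)}{v+1}.
\]
Sum over $j \leq \ell$, using the chain rule on the left, and multiply by $v+1$:
\begin{equation} \label{cond}
\sum_{u=0}^v H(W_{[1,\ell]} | W_{>\ell}\, Z_u)
\leq \sum_{1 \leq i<j \leq \ell} H(\Sij) + \sum_{u=0}^v \sum_{j=1}^{\ell} H(W_j | S_{\to j}\, Z_u).
\end{equation}
The term with index $u$ on the left is at least $B(n) - H(W_{>\ell}\, Z_u)$.
\end{proof}

Inserting (\ref{outside}) and the bounds $\alpha$ and $\beta$ gives \cite[Corollary 3.4]{D15}.

\begin{corollary}
If (\ref{hyp}) holds and $n \leq d+1$, then
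\[
(v+1)B(n) \leq (v+1)B_\ell(n) - v\binom{\ell}{2}\beta + \sum_{u=1}^v H(W_{n+u}).
\]
\end{corollary}

\begin{remark} \label{Rweak}
The proof uses only the weaker hypothesis (\ref{weak}), and the virtual nodes need not be functions of the file. Conditioning on one virtual node at a time also avoids a small gap in the preprint \cite{D15}. Its Proposition 3.2, summed over $j$, bounds the sum of the terms $H(W_{[1,\ell]} | W_{[\ell+1,n+u]})$, whereas the theorem needs the possibly larger terms on the left of (\ref{cond}). The two agree when each virtual node determines the earlier ones, as it does in the linear application made there.
\end{remark}

\section{Linear regenerating codes} \label{Slin}

The repair equations of a linear code form a block matrix with identity blocks on the diagonal and blocks of small rank elsewhere \cite{D14}. Prakash and Krishnan \cite{PK15} bound the rank of this matrix by repeatedly intersecting column spaces, and the next lemma is a form of their bound. Our proof compares the order of vanishing of a determinant with its degree. This is a standard device (see for example \cite{GK16}), but we do not know of an earlier use for this bound.

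We need one fact about square matrices $M_a$ of order $m$.
\begin{equation} \label{fact}
\det \sum\nolimits_a z_a M_a \ \text{ is homogeneous of degree $m$, and has degree at most $\rk M_a$ in $z_a$.}
\end{equation}
Indeed, after constant column operations $z_a$ occurs in only $\rk M_a$ columns.

\begin{lemma} \label{Ldet}
Let $A = (A_{ij})_{1 \leq i,j \leq \ell}$ be a block matrix over a field, of order $m$ and rank at most $r$, whose diagonal blocks are identity matrices. For every integer $s \geq 1$,
\[
sm - \binom{s+1}{2} r \leq \frac12 \sum_{i \neq j} \rk A_{ij}.
\]
\end{lemma}
\begin{proof}
Write $\tau$ for the left side and $\rho = \sum_{i \neq j} \rk A_{ij}$. Choose distinct nonzero $x_1,\ldots,x_\ell$ in an extension field and put
\[
A(t) = \Big( \frac{A_{ij}}{1 - t x_i/x_j} \Big)_{i,j}, \qquad
P(t) = \det A(t) \cdot \prod_{i,j} (1 - t x_i/x_j)^{\rk A_{ij}}.
\]
The product includes the pairs $i=j$ and has degree $m+\rho$. By (\ref{fact}), with one variable for each block, $P$ is a polynomial. It is nonzero because $(1-t)A(t)$ becomes the identity matrix at $t=1$.

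Let $D$ be block diagonal with blocks $x_i I$. The expansions of $A(t)$ at $0$ and at $\infty$ are
\[
\sum_{u \geq 0} t^u D^u A D^{-u} \qquad \text{and} \qquad -t^{-1} \sum_{u \geq 0} t^{-u} D^{-u-1} A D^{u+1},
\]
and every coefficient has rank at most $r$. By (\ref{fact}), each exponent of $t$ in the determinant of the first series has the form $\sum u e_u$, with $\sum e_u = m$ and $0 \leq e_u \leq r$. Such an exponent satisfies
\[
\sum_{u \geq 0} u e_u = sm - \sum_{u \geq 0} (s-u) e_u \geq \tau.
\]
So $\det A(t)$ has order at least $\tau$ at $0$. The same count for the second series shows that it has order at least $m+\tau$ at $\infty$. Therefore $\tau \leq \deg P \leq (m+\rho) - (m+\tau)$.
\end{proof}

\begin{theorem}[Duursma] \label{Tlin}
A linear regenerating code satisfies, for $0 \leq \ell \leq n \leq d+1$ and $v \geq 0$,
\begin{equation} \label{explicit}
\binom{v+2}{2} B(n) \leq (v+1) B_\ell(n) + \binom{v+1}{2} n\alpha - v \binom{\ell}{2}\beta.
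\end{equation}
\end{theorem}
\begin{proof}
The relations $w_1 + \cdots + w_n = 0$ with $w_i \in W_i$ form a space of dimension $r = \sum_{i \leq n} \dim W_i - B(n)$. For $j \leq \ell$ let $V_j = W_j \cap S_{\to j}$, and fix a basis of $V_j$ and a projection $\pi_j : W_j \to V_j$. By (\ref{outside}),
\[
m := \sum_{j \leq \ell} \dim V_j \geq \sum_{j \leq \ell} \dim W_j - \ell(d+1-n)\beta.
\]
Each basis vector of $V_j$ is the component $w_j$ of a relation that has $w_i \in \Sij$ for all $i \neq j$. Choose one such relation for each basis vector and write $(\pi_1 w_1, \ldots, \pi_\ell w_\ell)$ as a column in the fixed bases. These $m$ columns form a square matrix of rank at most $r$, with identity blocks on the diagonal and blocks of rank at most $\beta$ elsewhere. The lemma gives $(v+1)m - \binom{v+2}{2} r \leq \binom{\ell}{2}\beta$, and hence
\[
\binom{v+2}{2} B(n) \leq \binom{v+1}{2} \sum_{i \leq n} \dim W_i
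+ (v+1) \Big( \sum_{\ell < i \leq n} \dim W_i + \ell(d+1-n)\beta \Big) + \binom{\ell}{2}\beta.
\]
With $\dim W_i \leq \alpha$ this gives (\ref{explicit}).
\end{proof}

For $\ell=n=k+1=d+1$ we obtain $\binom{v+2}{2} B \leq \binom{v+1}{2} n\alpha + \binom{n}{2}\beta$, the bound of \cite{PK15}, \cite{EMT15}.

\appendix

\section{The explicit bound for nonlinear codes} \label{Anonlin}

Tian \cite{T26} proves (\ref{explicit}) for all codes when $\ell=n=d+1$. His auxiliary variables are conditional copies, of the kind used by Zhang and Yeung \cite{ZY98}. By Remark \ref{Rweak} such copies may serve as virtual nodes, and this gives the remaining values of $\ell$ and $n$. The construction below and the estimate of its mutual information follow \cite[Lemma 2]{T26}.

\begin{theorem}
Every exact repair regenerating code satisfies (\ref{explicit}), for $0 \leq \ell \leq n \leq d+1$ and $v \geq 0$.
\end{theorem}
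\begin{proof}
Define $Z_u = (Y_1,\ldots,Y_\ell)$ from $Z_{u-1}$ as follows. Given all variables defined so far, draw the $Y_i$ independently, each from the conditional law of $(W_{>i}, Z_{u-1})$ given the value of $W_i$. Then $(W_i,Y_i)$ has the same law as $(W_i,(W_{>i},Z_{u-1}))$. Thus $H(\Sij | Z_u) \leq H(\Sij | Y_i) = H(\Sij | W_{>i}\, Z_{u-1})$, which is (\ref{weak}). So (\ref{cond}) holds.

Put $b_u = H(W_{[1,\ell]} | W_{>\ell}\, Z_u)$. Since $H(Z_u) \leq \sum_i H(Y_i)$ and $H(Z_u | W_{[1,n]}) = \sum_i H(Y_i | W_i)$,
\[
b_0 - b_u \leq I(W_{[1,n]} ; Z_u) \leq \sum_{i \leq \ell} I(W_i ; Y_i)
= \sum_{i \leq \ell} I(W_i ; W_{>i}\, Z_{u-1}) \leq \ell\alpha - b_{u-1}.
\]
By induction, and because $b_0 \geq B(n) - (n-\ell)\alpha$,
\[
b_u \geq (u+1) b_0 - u\ell\alpha \geq (u+1)B(n) - un\alpha - (n-\ell)\alpha.
\]
On the other hand, (\ref{cond}) and (\ref{outside}) give $\sum_{u=0}^v b_u \leq \binom{\ell}{2}\beta + (v+1)\ell(d+1-n)\beta$. Together these yield (\ref{explicit}).
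\end{proof}

\end{document}
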